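# Kolmogorov's uniform limit theorems for free convolution, with optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every probability measure $\mu$ on $\mathbb R$, we construct a freely infinitely divisible law $\nu$ with $\mu^{\boxplus n}\ge(1-1/n)\nu$. Thus $\mu^{\boxplus n}$ is within $1/n$ of the freely infinitely divisible laws in total variation. The order $1/n$ is optimal even in Kolmogorov distance. For non-identical summands that are centred and bounded by $\tau$ outside events of probability $p$, we prove an infinitely divisible approximation of the optimal order $p+\tau$ in Lévy distance. We show that this second theorem fails in total variation.

## 1. Introduction

Write $d_K$, $d_L$ and $d_{TV}$ for the Kolmogorov, Lévy and total variation distances, with $d_{TV}(\rho,\rho')=\sup_A|\rho(A)-\rho'(A)|$. Let $\mathcal{ID}$ be the set of $\boxplus$-infinitely divisible laws.

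### The classical theorems

Kolmogorov [13] proved that sums of independent variables are close to infinitely divisible laws, even when no normalization makes them converge. His two theorems have the following final forms.

1. The worst-case Kolmogorov distance from $\mu^{*n}$ to the infinitely divisible laws has order $n^{-2/3}$ (Arak, see [1]). In total variation the distance need not tend to zero (Zaitsev [16]).
2. If each summand is centred and bounded by $\tau\le1/2$ outside an event of probability $p$, the worst-case Lévy distance has order $p+\tau\log(1/\tau)$ (Zaitsev and Arak [17]).

### Previous results in free probability

Chistyakov and Götze [10, 11] posed the problem of estimating $d_K(\mu^{\boxplus n},\mathcal{ID})$. They proved
$$d_K(\mu^{\boxplus n},\mathcal{ID})\le c(\mu)\Big(n^{-1/2}\int_{|x|\le N_n}|x|\,d\mu+\mu\{|x|>N_n/8\}\Big),\qquad N_n=c'(\mu)\sqrt{n-1}.$$
This tends to zero for each fixed $\mu$, and is $O_\mu(n^{-1/2})$ if $\mu$ has a first moment. If $\mu$ has a finite standardized absolute moment $\beta_d$ of order $d\in[3,4]$, they also obtained the bound $C\beta_d\,n^{-(d-2)/2}$ (see [11, §2]). These bounds are not uniform in $\mu$. To my knowledge, it was not known whether $\sup_\mu d_K(\mu^{\boxplus n},\mathcal{ID})\to0$.

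For non-identical summands, the qualitative limit theory is in [5, 9]. The quantitative results I know concern particular targets. There are Berry–Esseen bounds for the semicircle law under moment assumptions ([9], and most recently [18]). For Bernoulli summands, Gaxiola and Jaramillo [12] bound the Wasserstein distance to the free Poisson law by $3\sum p_j^{3/2}$. For general summands that vanish with probability $1-p_j$, termwise replacement gives only $d_K\le\sum p_j$.

### New results

**Theorem 1.** Let $\mu$ be any probability measure on $\mathbb R$, and let $t>1$. There is $\nu\in\mathcal{ID}$ such that, as measures,
$$\mu^{\boxplus t}\ge\Big(1-\frac1t\Big)\nu .$$
In particular, $d_{TV}(\mu^{\boxplus t},\nu)\le1/t$. If $t>2$, then also $\mu^{\boxplus t}\le\frac{t(t-1)}{(t-2)^2}\,\nu$.

**Theorem 2.** Let $\mu$ be a symmetric two-point law.

(a) If $t>2$ and $\mu^{\boxplus t}\ge\theta\nu$ for some $\nu\in\mathcal{ID}$, then $\theta\le1-1/t$.

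(b) If $t\ge2$, then $d_K(\mu^{\boxplus t},\mathcal{ID})\ge1/(1000t)$.

Together these determine the rate in the free version of Kolmogorov's first theorem. For all $n\ge2$,
$$\frac1{1000\,n}\le\sup_\mu d_K(\mu^{\boxplus n},\mathcal{ID})\le\sup_\mu d_{TV}(\mu^{\boxplus n},\mathcal{ID})\le\frac1n .$$

For the second theorem, consider laws of the form
$$\mu_j=(1-p_j)U_j+p_jV_j,\qquad 0\le p_j\le p,\qquad U_j([-\tau,\tau])=1,\qquad\int x\,dU_j=0,\tag{1}$$
where the $V_j$ are arbitrary probability measures. The *accompanying law* $\Pi\in\mathcal{ID}$ is the compound free Poisson law with Voiculescu transform
$$\varphi_\Pi(w)=\sum_{j=1}^n\int\frac{xw}{w-x}\,d\mu_j(x).$$
Write $\rho\approx_{h,\delta}\rho'$ if $\rho(-\infty,x]\le\rho'(-\infty,x+h]+\delta$ for all $x$, and the same holds with $\rho$ and $\rho'$ exchanged.

**Theorem 3.** Under (1), for every $n$,
$$\mu_1\boxplus\cdots\boxplus\mu_n\approx_{100\tau,\,100p}\Pi .$$
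In particular, the Lévy distance between these laws is at most $100\max(p,\tau)$. If $\tau=0$, their Kolmogorov distance is at most $100\max_jp_j$.

**Theorem 4.** (a) For $p,\tau\in[0,\frac12]$, there are laws satisfying (1) with $d_L(\mu_1\boxplus\cdots\boxplus\mu_n,\mathcal{ID})\ge(p+\tau)/7$.

(b) For every $p>0$, there are laws satisfying (1) with $\tau=0$ and $d_{TV}(\mu_1\boxplus\cdots\boxplus\mu_n,\mathcal{ID})\ge10^{-9}$.

### Method

We start from the key idea in Bercovici, Wang and Zhong's proof of superconvergence [7]. The subordination function of $\mu^{\boxplus n}$ is the reciprocal Cauchy transform of an infinitely divisible law. It has a Lipschitz inverse, and away from one point it is relatively close to the reciprocal Cauchy transform of $\mu^{\boxplus n}$. This auxiliary law also appears in [2, 4, 11], and the Lipschitz estimate goes back to [8, 2].

Our first new step is a centring that makes the relative error $O(1/n)$ on the whole half-plane, with no assumption of convergence. For Theorem 3 we deform each summand through convolution powers, at speeds chosen adaptively from the subordination functions.

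## 2. Standard facts

Let $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ and $F_\mu=1/G_\mu$ on $\mathbb C^+$. The Voiculescu transform $\varphi_\mu(w)=F_\mu^{-1}(w)-w$ is additive under $\boxplus$.

Let $\mathcal N$ be the class of analytic maps $\psi:\mathbb C^+\to\mathbb C^-\cup\mathbb R$ with $\psi(w)=o(w)$ as $w\to\infty$ nontangentially. Equivalently,
$$\psi(w)=\gamma+\int\frac{1+xw}{w-x}\,d\sigma(x)\tag{2}$$
with $\gamma\in\mathbb R$ and $\sigma$ a finite positive measure. For every $\mu$, the function $w-F_\mu(w)$ belongs to $\mathcal N$. We use the following results.

**(F1)** [6, 2] The map $\nu\mapsto\varphi_\nu$ is a bijection from $\mathcal{ID}$ onto $\mathcal N$. For $\nu\in\mathcal{ID}$ and $z\in\mathbb C^+$, the point $F_\nu(z)$ is the unique $w\in\mathbb C^+$ with $w+\varphi_\nu(w)=z$.

**(F2)** [2] For $t\ge1$ there is a law $\mu^{\boxplus t}$ with Voiculescu transform $t\varphi_\mu$. Moreover $F_{\mu^{\boxplus t}}=F_\mu\circ\omega$, where $\omega:\mathbb C^+\to\mathbb C^+$ is analytic and
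$$\omega(z)+(t-1)\big(\omega(z)-F_\mu(\omega(z))\big)=z .$$

**(F3)** (Voiculescu, Biane; see [3].) We have $F_{\rho\boxplus\rho'}=F_\rho\circ\omega$ for an analytic self-map $\omega$ of $\mathbb C^+$ with $\omega(iy)/(iy)\to1$ as $y\to\infty$.

**(F4)** [6] For all laws $\rho,\rho',\lambda$, we have $d_L(\rho\boxplus\lambda,\rho'\boxplus\lambda)\le d_L(\rho,\rho')$.

**(F5)** [14] Let $X$ be bounded and self-adjoint with law $\lambda$, and let $Q$ be a projection of trace $s>0$ that is free from $X$. Then $s^{-1}QXQ$ has law $\lambda^{\boxplus1/s}$ in the compressed algebra.

We also use the free Poisson limit theorem and the law of a product of two free projections [15].

## 3. The centring lemma

Given $\psi$ as in (2), define
$$dm=(1+x^2)\,d\sigma,\qquad I(w)=\int\frac{dm(x)}{|w-x|^2},\qquad D=\{w\in\mathbb C:I(w)\le1\}.$$
By Cauchy–Schwarz, the integral (2) converges absolutely on $D$, including at its real points. This defines $\psi$ on $D$, with
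$$\psi(\bar w)=\overline{\psi(w)},\qquad \Im\psi(w)=-I(w)\,\Im w.$$
In particular, if $w\in\mathbb C^+$ and $z=w+\psi(w)\in\mathbb C^+$, then
$$I(w)=1-\frac{\Im z}{\Im w}<1.\tag{3}$$
For $w,w'\in D$ we have
$$\psi(w)-\psi(w')=-(w-w')\int\frac{dm(x)}{(w-x)(w'-x)},\tag{4}$$
and therefore
$$|\psi(w)-\psi(w')|\le\sqrt{I(w)I(w')}\,|w-w'|\le|w-w'|.\tag{5}$$

For real $b$, let $u(b)=\inf\{y>0:I(b+iy)\le1\}$. By monotone convergence, $b\pm iu(b)\in D$. If $u(b)>0$, then $I(b+iu(b))=1$. In either case there is a real number $c(b)$ with
$$\psi(b\pm iu(b))=c(b)\mp iu(b).$$

**Lemma 5.** For every $b\in\mathbb R$ and $w\in D$,
$$|\psi(w)-c(b)|\le|w-b|.\tag{6}$$
The function $c$ is 1-Lipschitz, and $c(b)=o(|b|)$ as $|b|\to\infty$.

*Proof.* Put $A=\psi(w)-c(b)$, $B=w-b$ and $u=u(b)$. Applying (5) with $w'=b\pm iu$ gives
$$|A+iu|\le|B-iu|,\qquad|A-iu|\le|B+iu|.$$
Square and add. The parallelogram law gives $|A|\le|B|$, which is (6).

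Taking $w=b'+iu(b')$ in (6) gives $|c(b')-c(b)|\le|b'-b|$.

Finally, fix $\varepsilon>0$ and let $w=b+i\varepsilon|b|$. As $|b|\to\infty$ we have $\psi(w)=o(|b|)$, so $I(w)\to0$. Thus (6) gives $|c(b)|\le\varepsilon|b|+o(|b|)$. ∎

**Corollary 6.** For each $\nu\in\mathcal{ID}$ there is $a\in\mathbb R$ such that $|(z-a)G_\nu(z)-1|\le1$ on $\mathbb C^+$. For any $a$ with this property, $\nu$ is absolutely continuous off $a$, with density at most $1/(\pi|x-a|)$.

*Proof.* Apply (6) with $\psi=\varphi_\nu$, $b=0$ and $w=F_\nu(z)$, and put $a=c(0)$. The resulting inequality implies $|G_\nu(z)|\le2/|z-a|$. The second assertion follows by Stieltjes inversion, since the boundary values satisfy $|\Im((x-a)G_\nu(x))|\le1$. ∎

## 4. Proof of Theorem 1

Apply Lemma 5 to $\psi(w)=(t-1)(w-F_\mu(w))$. Since $c$ is continuous and $c(b)=o(|b|)$, there is a real $b$ with
$$c(b)=(t-1)b.$$
Put $a=tb$, and define $\nu\in\mathcal{ID}$ by $\varphi_\nu(w)=b+\psi(w+b)$.

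Let $\omega$ be as in (F2), so that $\omega+\psi(\omega)=z$. By (F1), $f:=F_\nu=\omega-b$. Define
$$q=\frac{\psi(\omega)-c(b)}{\omega-b}.$$
By (3) and (6), $|q|\le1$ on $\mathbb C^+$. The function $F:=F_{\mu^{\boxplus t}}$ equals $\omega-\psi(\omega)/(t-1)$. Our choice of $b$ therefore gives
$$z-a=(1+q)f,\qquad(t-1)F=tf-(z-a)=(t-1-q)f.\tag{7}$$
By the first identity and Corollary 6, $\nu$ is absolutely continuous off $a$.

For almost every real $x$, the functions $f$ and $F$ have finite nonzero vertical limits. By (7), these satisfy $(t-1)\Im F=t\,\Im f$. Hence the densities of the absolutely continuous parts of $\mu^{\boxplus t}$ and $\nu$ are related by
$$\frac{\Im F(x)}{\pi|F(x)|^2}=\frac{t(t-1)}{|t-1-q(x)|^2}\cdot\frac{\Im f(x)}{\pi|f(x)|^2}.\tag{8}$$
The first factor on the right is at least $(t-1)/t$. If $t>2$, it is at most $t(t-1)/(t-2)^2$.

It remains to compare the masses at $a$. Let $\ell=\nu(\{a\})$. As $y\downarrow0$, we have $1+q(a+iy)=iyG_\nu(a+iy)\to\ell$. So (7) gives
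$$\mu^{\boxplus t}(\{a\})=\frac{t-1}{t-\ell}\,\ell\in\Big[\frac{t-1}t\,\ell,\ \ell\Big].$$
Thus $\mu^{\boxplus t}\ge(1-1/t)\nu$. The difference is a positive measure of mass $1/t$, so $d_{TV}(\mu^{\boxplus t},\nu)\le1/t$.

If $t>2$, then (7) gives $|F(z)|\ge\frac{t-2}{2(t-1)}|z-a|$. So $\mu^{\boxplus t}$ also has no singular part off $a$, and the upper bound follows. ∎

## 5. Proof of Theorem 2

Put $\epsilon=1/(t-1)$. After a dilation, $\mu=\frac12(\delta_{-\sqrt\epsilon}+\delta_{\sqrt\epsilon})$. Write $\kappa=\mu^{\boxplus t}$. In the notation of Section 4,
$$\psi(w)=\frac1w,\qquad \omega+\frac1\omega=z,\qquad F_\kappa=\omega-\frac\epsilon\omega.$$
We may take $b=0$. Then $q=\omega^{-2}$, and the approximating law is the standard semicircle law.

### Part (a)

By Theorem 1 and (8), $\kappa$ is supported on $[-2,2]$ and has a density $k$ that is continuous on $\mathbb R$. For $|x|<2$,
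$$k(x)=\frac{t(t-1)\sqrt{4-x^2}}{2\pi\,(t^2-(t-1)x^2)}\le\frac{t-1}t\cdot\frac2{\pi\sqrt{4-x^2}},\tag{9}$$
where we used $t^2\ge4(t-1)$.

Suppose that $\theta\nu\le\kappa$ with $\theta>0$ and $\nu\in\mathcal{ID}$. Now use the notation of Section 3 for $\varphi_\nu$. Put $H(w)=w+\varphi_\nu(w)$, $u=u(0)$ and $a=H(iu)\in\mathbb R$.

For $y>u$ we have $H(iy)\in\mathbb C^+$ and $G_\nu(H(iy))=1/(iy)$. Hence $\theta/y\le-\Im G_\kappa(H(iy))$. Letting $y\downarrow u$ gives
$$\theta\le\pi u\,k(a).$$
In particular, $u>0$ and $|a|<2$. By (9), it suffices to prove $4u^2\le4-a^2$.

Since $I(iu)=1$, the measure $dP=dm/(x^2+u^2)$ is a probability measure. Formula (4) gives
$$H(w)-a=(w^2+u^2)\int\frac{dP(x)}{w-x},\qquad w\in D.\tag{10}$$

The law $\nu$ is supported in $[-2,2]$. So $F_\nu$ maps $(2,\infty)$ and $(-\infty,-2)$ increasingly onto a positive and a negative open half-line. By (3) and Fatou's lemma, these half-lines lie in $D$. At each of their points, $m([x-h,x+h])\le h^2$ for all $h>0$, so they carry no mass of $m$.

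Fix $R>2$ and put $w_\pm=F_\nu(\pm R)$. Then $H(w_\pm)=\pm R$, and $P$ is supported in $(w_-,w_+)$. By (10),
$$R^2-a^2=(w_+^2+u^2)(w_-^2+u^2)\int\frac{dP}{w_+-x}\int\frac{dP}{x-w_-}.$$
The product of the first two factors is at least $u^2(w_+-w_-)^2$. By Jensen's inequality, the product of the two integrals is at least $4/(w_+-w_-)^2$. So $R^2-a^2\ge4u^2$. Let $R\downarrow2$. ∎

### Part (b)

Let $\nu\in\mathcal{ID}$ and $\delta=d_K(\kappa,\nu)$. We may assume $\delta\le1/2000$.

For $r\in\{2,4\}$ put $z_r=i(r-1/r)$, so that $\omega(z_r)=ir$. Set
$$A_r=F_\kappa(z_r)=i(r+\epsilon/r),\qquad B_r=A_r-z_r=i(1+\epsilon)/r.$$
Let $d_H$ be the hyperbolic distance for the metric $|dw|/\Im w$. Since $\epsilon\le1$,
$$d_H(B_2,B_4)-d_H(A_2,A_4)=\log\frac{1+\epsilon/4}{1+\epsilon/16}\ge\frac{3\epsilon}{20}.\tag{11}$$

Put $A_r'=F_\nu(z_r)$ and $B_r'=A_r'-z_r$. Integration by parts gives $|G_\kappa(z)-G_\nu(z)|\le\pi\delta/\Im z$. Since $|A_2|\le5/2$ and $|A_4|\le17/4$, it follows that
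$$|B_r'-B_r|=|A_r'-A_r|\le\frac{|A_r|^2\pi\delta/\Im z_r}{1-|A_r|\pi\delta/\Im z_r}\le16\delta.$$
Moving a point of height $y\ge1/4$ by at most $16\delta$ moves it by at most $17\delta/y$ in $d_H$. The points $A_2,A_4,B_2,B_4$ have heights at least $2,4,\frac12,\frac14$. So passing to the primed points changes the left side of (11) by at most $115\delta$.

But $B_r'=-\varphi_\nu(A_r')$, so the Schwarz–Pick lemma gives $d_H(B_2',B_4')\le d_H(A_2',A_4')$. Hence $115\delta\ge3\epsilon/20$, which implies $\delta\ge1/(1000t)$. ∎

## 6. Proof of Theorem 3

### 6.1 Reductions

The relation $\approx_{h,\delta}$ has the following properties.

- Its parameters add along chains.
- It passes to weak limits, and to decreasing limits of $h$ and $\delta$.
- It is preserved by classical convolution with a fixed law.
- It is preserved by free convolution with a fixed law.

The first three are elementary. For the last, when $h,\delta>0$, dilate by $\delta/h$ and apply (F4). The remaining cases follow by taking limits.

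The theorem is trivial if $p>1/100$, so assume $p\le1/100$. Both laws in the theorem depend weakly continuously on the $V_j$. We may therefore assume that the $V_j$ have compact support and that $\tau>0$.

For $0<s\le1$ put
$$\lambda_{j,s}=(1-s)\delta_0+s\mu_j,\qquad\mu_{j,s}=\lambda_{j,s}^{\boxplus1/s}.$$
Then $\mu_{j,1}=\mu_j$. By the free Poisson limit theorem, $\mu_{1,1/k}\boxplus\cdots\boxplus\mu_{n,1/k}\to\Pi$ weakly as $k\to\infty$.

**Lemma 7.** For all $j$ and $s$, we have $\mu_{j,s}\approx_{3\tau,p}\delta_0$.

*Proof.* Let $\lambda'$ be obtained from $\lambda_{j,s}$ by replacing $V_j$ with $\delta_0$. Realize these two laws by commuting variables $X'$ and $X$ that agree outside an event of probability $sp_j$. In (F5), the range projection of $Q(X-X')Q$ then has normalized trace at most $p_j$. The rank inequality for spectral distributions gives $d_K(\mu_{j,s},\lambda'^{\boxplus1/s})\le p$.

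It remains to show that $\lambda'^{\boxplus1/s}$ is supported in $[-3\tau,3\tau]$. The law $\lambda'$ is centred, is supported in $[-\tau,\tau]$, and has variance at most $s\tau^2$. Hence
$$\psi(w):=(1/s-1)(w-F_{\lambda'}(w))=\int\frac{dm(x)}{w-x},$$
where $m$ is supported in $[-\tau,\tau]$ and has mass at most $\tau^2$.

Let $\omega=\omega(x+iy)$ be as in (F2), with $|x|>3\tau$. By (3) and Cauchy–Schwarz, $|\psi(\omega)|\le\tau$. Thus $|\Re\omega|\ge|x|-\tau$, and so $I(\omega)\le\tau^2/(|x|-2\tau)^2<1$. By (3), $\Im\omega=O(y)$. Therefore $\Im G_{\lambda'}(\omega)=O(y)$, locally uniformly on $|x|>3\tau$. Stieltjes inversion completes the proof. ∎

### 6.2 The deformation

Let $S$ be the centred semicircle law of variance $v=100\tau^2$. It is supported on $[-20\tau,20\tau]$. Fix $\varepsilon\in(0,1)$. For $\mathbf s\in[\varepsilon,1]^n$ define
$$M_{\mathbf s}=S\boxplus\mu_{1,s_1}\boxplus\cdots\boxplus\mu_{n,s_n}.$$
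Write $F=F_{M_{\mathbf s}}$, $G=1/F$ and $\lambda_j=\lambda_{j,s_j}$. By (F2) and (F3), there are analytic self-maps $\omega_j$ of $\mathbb C^+$ with $F=F_{\lambda_j}\circ\omega_j$. Near infinity, $\omega_j=F+\varphi_{\lambda_j}(F)$.

The supports are uniformly bounded. By the inverse function theorem at infinity, $F$ and the $\omega_j$ are smooth in $(\mathbf s,z)$ for large $|z|$. By Vitali's theorem, they are jointly continuous on $[\varepsilon,1]^n\times\mathbb C^+$.

Additivity of $\varphi$ and analytic continuation give
$$z=F+vG+\sum_j\frac{\omega_j-F}{s_j},\qquad z\in\mathbb C^+.\tag{12}$$
Define weights
$$\alpha_j=\alpha_j(\mathbf s,z)=\frac1{s_j}\Big(1-\frac{\Im\omega_j}{\Im F}\Big)\ge0.$$
Taking imaginary parts in (12) gives $v|G|^2+\sum_j\alpha_j=1-\Im z/\Im F$. Hence
$$\sum_j\alpha_j\le1,\qquad\tau|G|\le\frac1{10}.\tag{13}$$

For a compactly supported law $\rho$, put $L_\rho(z)=\int\log(z-x)\,d\rho(x)$, using the principal logarithm.

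**Lemma 8.** Let $\xi_j=\omega_jG-1$ and $\Phi(\xi)=\xi-\log(1+\xi)$. Then
$$\frac{\partial}{\partial s_j}L_{M_{\mathbf s}}(z)=\frac{\Phi(\xi_j)}{s_j^2},\qquad z\in\mathbb C^+.$$

*Proof.* We have
$$L_{M_{\mathbf s}}(z)=\log F+\frac v2G^2+\sum_k\frac{L_{\lambda_k}(\omega_k)-\log F}{s_k}.\tag{14}$$
Indeed, by (12) both sides have $z$-derivative $G$, and both are $\log z+o(1)$ at infinity.

For large $|z|$, differentiate (14) in $s_j$, and denote this derivative by a dot. The terms containing $\dot F$, $\dot G$ or $\dot\omega_k$ sum to
$$G\Big(\dot F+v\dot G+\sum_k\frac{\dot\omega_k-\dot F}{s_k}\Big)=G\,\frac{\omega_j-F}{s_j^2}=\frac{\xi_j}{s_j^2},$$
by the derivative of (12). Since $L_{\lambda_j}(w)=\log w+s_j(L_{\mu_j}(w)-\log w)$, the remaining terms sum to $-s_j^{-2}(\log\omega_j-\log F)$.

This proves the formula for large $|z|$. Its integrated form in $s_j$ extends to all of $\mathbb C^+$ by the identity theorem. The integrand is continuous, so we may differentiate again. ∎

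The next lemma is the main estimate.

**Lemma 9.** At every point where $\alpha_j\le1/2$,
$$\Big|\frac\partial{\partial s_j}\Im L_{M_{\mathbf s}}(z)\Big|\le20\,\alpha_j\,\big(p+\tau|\Im G|\big).$$

*Proof.* Drop the index $j$. By (1), there are a classical random variable $X$ with law $\lambda$ and an event $B$ such that
$$\mathbb P(X\ne0)\le s,\qquad\mathbb P(B)\le sp,\qquad\mathbb E[X;B^c]=0,\qquad\mathbb E[X^2;B^c]\le s\tau^2.$$
Put
$$Z=\frac F{\omega-X},\qquad W=Z-1,\qquad Y=\frac X{\omega-X},\qquad\eta=\|W\|_2.$$
Since $G_\lambda(\omega)=G$, we have $\mathbb EZ=1$ and
$$\mathbb E|Z|^2=\frac{\Im F}{\Im\omega}=\frac1{1-s\alpha}\le2.$$
Hence $\mathbb EW=0$ and $\eta^2\le2s\alpha\le s$. Direct calculation gives
$$Y=GXZ=W+\xi Z,\qquad\mathbb EY=\xi.\tag{15}$$

*The size of $\xi$.* Integrate (15) over $B^c$, using $\mathbb E[X;B^c]=0$ and $\mathbb EW=0$. This gives
$$\xi\,\mathbb E[Z;B^c]=G\,\mathbb E[XW;B^c]+\mathbb E[W;B].$$
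Also $|\mathbb E[Z;B^c]|\ge1-\sqrt{2p}\ge4/5$. By Cauchy–Schwarz, (13) and $p\le1/100$,
$$|\xi|\le\tfrac54\sqrt s\,\eta\,\big(\tau|G|+\sqrt p\big)\le\tfrac14\eta\le\tfrac14.\tag{16}$$

*The imaginary part of $\xi$.* By (15) and (16), $\|Y\|_2\le\frac32\eta$. Since $Y$ vanishes outside an event of probability at most $s$,
$$\mathbb E|YZ|\le\mathbb E|Y|+\mathbb E|YW|\le(\sqrt s+\eta)\|Y\|_2\le3\sqrt s\,\eta.$$
Moreover, $|\Im Y|=\Im\omega\,|G|\,|YZ|$ and $\Im\omega\le\Im F=|\Im G|/|G|^2$. Therefore
$$|\Im\xi|\le3\sqrt s\,\eta\,\frac{|\Im G|}{|G|}.\tag{17}$$

*Conclusion.* The function $\Phi$ is real on $(-1,\infty)$, and $\Phi'(\xi)=\xi/(1+\xi)$. Integrating from $\Re\xi$ to $\xi$ gives $|\Im\Phi(\xi)|\le\frac43|\xi|\,|\Im\xi|$.

If $\tau|G|\le\sqrt p$, then (16) bounds this by $10s\eta^2p$. If $\tau|G|>\sqrt p$, then (16) and (17) bound it by $10s\eta^2\tau|\Im G|$. Since $s\eta^2\le2s^2\alpha$, Lemma 8 finishes the proof. ∎

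### 6.3 An adaptive path

We want to move $\mathbf s$ from $\mathbf 1=(1,\dots,1)$ to $\varepsilon\mathbf 1$. Lemma 9 controls coordinate $j$ only while $\alpha_j\le1/2$, so we pause a coordinate whenever its weight is larger. By (13), only a few coordinates can be delayed for long.

Fix $y>0$, and let $C_y$ be the centred Cauchy law of scale $y$. Put
$$T(\mathbf s,x)=\frac1\pi\Im L_{M_{\mathbf s}}(x+iy)=(M_{\mathbf s}*C_y)(x,\infty).$$
This is a $C^1$ function, and $\partial_xT=-|\Im G|/\pi$.

Fix $x_0\in\mathbb R$ and a sign $\pm$. Put $x(r)=x_0\pm20\tau r$ for $0\le r\le2$. By Peano's theorem, there is a solution on $[0,2]$ of
$$\tilde s_j'(r)=-\Big(1-2\alpha_j\big(\mathbf s(r),x(r)+iy\big)\Big)_+,\qquad\tilde s_j(0)=1,$$
where $s_j=\min(1,\max(\varepsilon,\tilde s_j))$. Indeed, the right side is bounded and continuous.

Each $s_j$ is 1-Lipschitz, and $s_j'=0$ wherever $\alpha_j>1/2$. By Lemma 9 and (13), for almost every $r$,
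$$\pm\pi\frac d{dr}T(\mathbf s(r),x(r))\le20\big(p+\tau|\Im G|\big)-20\tau|\Im G|=20p.$$
Integrating gives
$$\pm\big(T(\mathbf s(2),x_0\pm40\tau)-T(\mathbf 1,x_0)\big)\le40p/\pi\le13p.\tag{18}$$

Next, $\tilde s_j(2)\le-1+2\int_0^2\alpha_j\,dr$. So $s_j(2)>\varepsilon$ forces $\int_0^2\alpha_j\,dr>1/2$. By (13), this happens for at most three indices $j$.

By Lemma 7, changing one such coordinate to $\varepsilon$ costs $(6\tau,2p)$ in the relation $\approx$. Hence $M_{\mathbf s(2)}\approx_{18\tau,6p}M_{\varepsilon\mathbf 1}$. Combining this with (18),
$$\pm\big(T(\varepsilon\mathbf 1,x_0\pm58\tau)-T(\mathbf 1,x_0)\big)\le19p.$$
This inequality no longer involves the path, and it holds for all $x_0$ and both signs. It says that
$$M_{\mathbf 1}*C_y\approx_{58\tau,19p}M_{\varepsilon\mathbf 1}*C_y.$$

Let $y\to0$, and then let $\varepsilon=1/k\to0$. We obtain
$$S\boxplus\mu_1\boxplus\cdots\boxplus\mu_n\approx_{58\tau,19p}S\boxplus\Pi.$$
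Since $S\approx_{20\tau,0}\delta_0$, it follows that $\mu_1\boxplus\cdots\boxplus\mu_n\approx_{98\tau,19p}\Pi$. ∎

## 7. Proof of Theorem 4

### Part (a)

Suppose that $\mu$ has two atoms at distance $d$, each of mass at least $\ell$. Suppose also that $\mu\approx_{h,\delta}\nu$, with $\nu\in\mathcal{ID}$ and $h<d/2$. One of the atoms is at distance at least $d/2$ from the point $a$ of Corollary 6. The density bound in that corollary gives
$$\ell\le2\delta+\frac{2h}{\pi(d/2-h)}.$$

For $\mu=(1-p)\delta_0+p\delta_d$ with $d$ large, this gives $d_L(\mu,\mathcal{ID})\ge p/3$.

For $\mu=\frac12(\delta_{-\tau}+\delta_\tau)$ with $\tau>0$, take $h=\tau/4$. Then $\delta>1/8\ge\tau/4$, so $d_L(\mu,\mathcal{ID})\ge\tau/4$.

Both laws satisfy (1), and the other summands can be taken to be $\delta_0$. Finally, $\max(p/3,\tau/4)\ge(p+\tau)/7$. ∎

### Part (b)

We first show that an infinitely divisible law concentrated mostly at $0$ cannot have narrow peaks elsewhere.

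**Lemma 10.** Let $\nu\in\mathcal{ID}$ satisfy $\nu(\mathbb R\setminus\{0\})\le10^{-4}$. Suppose that $r>0$, $0<\delta\le10^{-4}$ and $\nu([r/4,4r])\le\delta$. Then $\nu$ has density at most $75\sqrt\delta/r$ on $(r/2,2r)$.

*Proof.* Fix $x\in(r/2,2r)$, and put $y=9x\sqrt\delta\le x/8$ and $z=x+iy$. Let $X$ have law $\nu$, and put $Y=X/(z-X)$.

We have $|Y|\le2x/y$ when $X\in[x/2,2x]$, and $|Y|\le2$ otherwise. Also $Y=0$ when $X=0$. Thus $\mathbb E|Y|^2\le4/81+4\cdot10^{-4}\le1/9$. Since $zG_\nu(z)=1+\mathbb EY$,
$$|F_\nu(z)|\ge\frac{3x}4,\qquad\frac{\Im F_\nu(z)}y=\frac{\mathbb E|1+Y|^2}{|1+\mathbb EY|^2}\le\frac54.$$
By (3) with $\psi=\varphi_\nu$, we get $I(F_\nu(z))\le1/5$.

Let $z'=x+iy'$ with $0<y'<y$. By (5) and (F1), $|F_\nu(z')-F_\nu(z)|\le2y$. So $|F_\nu(z')|\ge x/2$ and $\Im F_\nu(z')\le13y/4$. Hence
$$-\frac1\pi\Im G_\nu(z')\le\frac{13y}{\pi x^2}\le\frac{75\sqrt\delta}r.$$
Stieltjes inversion completes the proof. ∎

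Now let $\beta=10^{-8}$. Decreasing $p$ if necessary, assume $p=\beta/n$ for an integer $n$. Take free projections $P_1,\dots,P_n$ of trace $p$. Let $M$ be the law of $A=\sum_jR^{-j}P_j$, where $R>16$ will be large. The summands satisfy (1) with $\tau=0$, and $M(\{0\})\ge1-\beta$.

Fix $j$, and put $K=\bigwedge_{i<j}(1-P_i)$. This projection is free from $P_j$ and has trace $k=1-(j-1)p$. Put $T_R=\sum_{i<j}R^{j-i}P_i$. Then $\|R^jA-P_j-T_R\|\to0$ as $R\to\infty$.

The operators $(1+P_j+T_R)^{-1}$ decrease strongly to a limit $B$. Since $(1+T_R)^{-1}\to K$ strongly, we have $B=KBK$. Since $KT_R=0$, we have $K(1+P_j)B=K$. Thus $B=K(1+KP_jK)^{-1}K$. It follows that the law of $R^jA$ converges vaguely on $(0,\infty)$ to the law of $KP_jK$.

The latter law has mass $p$ on $(0,\infty)$. For $j=1$ this mass sits at $1$. For $j\ge2$ it lies in the interval with endpoints
$$\big(\sqrt{k(1-p)}\pm\sqrt{p(1-k)}\big)^2.$$
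This interval is within $10^{-7}$ of $1$ and has length at most $4\sqrt{\beta p}$.

Put $r_j=R^{-j}$. For large $R$, we conclude that there are disjoint intervals $J_j\subset(r_j/2,2r_j)$ with
$$|J_j|\le5r_j\sqrt{\beta p},\qquad M(J_j)\ge p/2.$$

Suppose that $\nu\in\mathcal{ID}$ and $d_{TV}(M,\nu)\le\beta/4$. Then $\nu(\bigcup_jJ_j)\ge\beta/4$ and $\nu(\mathbb R\setminus\{0\})\le2\beta$. The numbers $e_j=\nu([r_j/4,4r_j])+p$ sum to at most $3\beta$. By Lemma 10 and Cauchy–Schwarz,
$$\nu\Big(\bigcup_jJ_j\Big)\le375\sqrt{\beta p}\sum_j\sqrt{e_j}\le375\sqrt3\,\beta^{3/2}<\beta/4.$$
This is a contradiction. Hence $d_{TV}(M,\mathcal{ID})\ge\beta/4>10^{-9}$. ∎
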